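# Reinforcement Learning with Linearly Realizable Optimal Values

Claude

*Autonomous unpublished manuscript*

## Abstract

A basic model of function approximation in reinforcement learning assumes only that the optimal action-value function is linear in $d$ known features. Learning in this model is known to require exponentially many samples, but the order of growth has not been determined. We show that it is governed by the binomial coefficient $N=\binom{d+H}{d}$, where $H$ is the horizon. For zero-sum Markov games, the minimax sample complexity at accuracy $\varepsilon$ is $N^{\Theta(1)}\varepsilon^{-2}$, up to logarithmic factors, for all $d,H\ge3$. The same holds for Markov decision processes when $H\le d$. In both models, the exponent of $N$ is $1+o(1)$ when $1\ll H\ll d$. The upper bounds come from an online algorithm whose regret over $K$ episodes is $N^{O(1)}\sqrt K$ up to logarithmic factors, with no dependence on the number of states or actions. Its estimator is a generalized jackknife, which combines averages over the cells of many partitions using signed coefficients. For decision processes with $H\gg d$, a gap remains between $2^{\Omega(d)}$ and $(H/d)^{O(d)}$.

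## 1 Introduction

Reinforcement learning in large state spaces relies on features that summarize each state and action. The most direct way to say that the features are adequate is that the optimal action-value function $Q^*$ is a linear combination of them. In regression and in bandit problems, the analogous assumption gives sample sizes polynomial in the dimension. Its consequences for sequential decisions have been a central question in the theory of the subject (Du et al., 2020).

Polynomial guarantees are available under further assumptions. These include deterministic systems (Wen and Van Roy, 2013), linear transition kernels (Jin et al., 2020), closure under Bellman updates (Zanette et al., 2020), a suboptimality gap together with state revisits (Li et al., 2021), and linearity of the values of every policy (Weisz et al., 2023). Without such conditions the problem is hard. Weisz, Amortila and Szepesvári (2021) proved a lower bound exponential in $d\wedge H$, even with a simulator. The hardness persists online under a constant gap (Wang et al., 2021) and, in weaker form, with polynomially many actions (Weisz et al., 2022). It also has a computational counterpart (Kane et al., 2023).

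Much less is known about what can be achieved under realizability alone. Weisz, Amortila and Szepesvári (2021) gave a planner using about $H^5d^{H+1}/\varepsilon^2$ samples. It needs a simulator and an optimal design over all state–action pairs, and its cost is exponential in $H$ even for fixed $d$. An online learner can instead discretize the features and apply Lipschitz methods (Song and Sun, 2019; Cao and Krishnamurthy, 2020), which gives regret of order $K^{(d+1)/(d+2)}$. To our knowledge, no online algorithm was known to attain $\sqrt K$ regret independently of the number of actions. Nor were the upper and lower bounds known to be polynomially related when $H\asymp d$. For Markov games, existing guarantees with linear features assume more than realizability (Xie et al., 2020).

One ingredient of our approach, cancelling bias with signed coefficients, comes from nonparametric regression. Cattaneo, Klusowski and Underwood (2023) debias Mondrian random forests using the generalized jackknife (Schucany and Sommers, 1977). They average responses over the cells of many partitions, then combine these averages with signed coefficients that solve a system of moment equations. A Vandermonde determinant shows that the system is solvable, and the size of the coefficients affects only constants. Our estimator also combines cell averages with signed coefficients, but its responses now contain the estimates from the next time step. The size of the coefficients is therefore compounded $H$ times, and it becomes the quantity that determines the sample complexity.

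### 1.1 Contributions

Our first contribution is an upper bound. Using a sufficiently rich collection of cells, we show that the jackknife amplifies errors by an average factor $\rho$ per step, where $\rho$ can be taken close to one. The number of cells needed is controlled by a multivariate Vandermonde determinant. Balancing the two effects gives regret $N^{O(1)}\sqrt K$ up to logarithms, in both decision processes and games. A variant runs in time polynomial in $N$ and the number of actions.

Our second contribution is a matching lower bound for games at every horizon. When $H\gg d$ it is of order $(H/d)^{\Omega(d)}\varepsilon^{-2}$, whereas the lower bounds cited above stop growing at $2^{O(d)}$. For decision processes, we adapt the construction of Weisz, Amortila and Szepesvári (2021) to match the leading term of our upper bound on the logarithmic scale when $1\ll H\ll d$. We do not determine the complexity of decision processes when $H/d\to\infty$.

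Several ingredients are borrowed. Minimizing worst-case error over signed weights is classical in optimal recovery (Donoho, 1994), and Lattimore et al. (2020) study the resulting amplification for misspecified linear models. Freezing each target when it is collected follows Jin et al. (2018). The use of coarse correlated equilibria follows Xie et al. (2020) and Bai et al. (2020). Our counting lemma combines the tensor power method (Alon, 2009; Barvinok, 2014) with the elliptical potential argument (Abbasi-Yadkori et al., 2011), and it resembles a bound on the eluder dimension (Russo and Van Roy, 2013). Representing a function as the value of a game with affine payoffs is a familiar device in differential games (Evans and Souganidis, 1984).

### 1.2 Organization

Section 2 describes the model. Section 3 defines the estimator and bounds its regret (Theorem 1). Section 4 gives the lower bounds (Theorem 2) and the resulting sample complexities (Theorem 3). Section 5 treats computation (Theorem 4), and Section 6 concludes. All proofs are in Appendix A.

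### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean norm and $[M]=\{1,\dots,M\}$. The minimum and maximum of $a$ and $b$ are $a\wedge b$ and $a\vee b$. The relation $a\lesssim b$ means $a\le Cb$ for a universal constant $C$. The value of a matrix game $F$ in mixed strategies is $\operatorname{val}F$. A mixed action appearing as an argument of a function denotes an average over that action. Throughout, $N=\binom{d+H}{d}$.

## 2 Setup

### 2.1 Markov games

An episode has $H$ steps. At step $h$, in state $s$, a maximizing player and a minimizing player simultaneously choose actions $a$ and $b$ from finite sets, which may depend on $s$. The triple $z=(s,a,b)$ produces a reward $R\in[-1,1]$ and a next state $s'$. Their joint law is unknown and depends on the past only through $(h,z)$. The optimal values are defined by $V^*_{H+1}=0$ and

$$
Q_h^*(z)=\mathbb E\big[R+V^*_{h+1}(s')\mid z\big],\qquad V_h^*(s)=\operatorname{val}Q_h^*(s,\cdot,\cdot).
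$$

A Markov decision process (MDP) is a game in which the minimizing player always has a single action. The state space is arbitrary, and all choices made by algorithms are taken to be measurable.

**Assumption 1 (Linear realizability).** *For each $h\in[H]$ there is a known feature map $\phi_h$ into $\mathbb R^d$ and an unknown $\theta_h\in\mathbb R^d$ such that $\|\phi_h(z)\|\le1$, $\|\theta_h\|\le1$ and $Q_h^*(z)=\langle\phi_h(z),\theta_h\rangle$ for all $z$.*

In particular, $|Q_h^*|\le1$. If the rewards and parameters are instead bounded by $L$, dividing the rewards by $L$ recovers this normalization and multiplies the regret bounds by $L$.

### 2.2 Regret and sample complexity

The error of a pair of mixed actions $(p,q)$ at state $s$ is

$$
\operatorname{gap}_h(s;p,q)=\max_aQ^*_h(s,a,q)-\min_bQ^*_h(s,p,b)\in[0,2].
$$

An online learner controls both players for $K$ episodes, whose initial states may be chosen arbitrarily given the past. Let $s_h^k$ be the state at step $h$ of episode $k$, and let $(p_h^k,q_h^k)$ be the marginal laws of the actions played there. Define

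$$
\operatorname{Reg}(K)=\sum_{k=1}^K\sum_{h=1}^H\operatorname{gap}_h\big(s_h^k;p_h^k,q_h^k\big).
$$

In an MDP, the expectation of this quantity is the usual expected regret, by the performance difference identity.

Let $n_{\mathrm G}(\varepsilon)$ be the smallest $n$ for which some learner, given an initial state $s_1$ and at most $n$ sampled transitions, outputs $(p,q)$ with $\mathbb E[\operatorname{gap}_1(s_1;p,q)]\le\varepsilon$ in every game satisfying Assumption 1. Define $n_{\mathrm M}(\varepsilon)\le n_{\mathrm G}(\varepsilon)$ in the same way for MDPs. This is the local planning problem: solving it to accuracy $\varepsilon/(2H)$ at each state encountered yields an $\varepsilon$-equilibrium.

Our upper bounds use only episodes started from $s_1$, while our lower bounds allow the learner to sample any triple at any step. The results therefore hold under either form of access. For MDPs they also hold for the task of returning an $\varepsilon$-optimal policy. Such a policy has first-step gap at most $\varepsilon$, and the upper bounds are attained by returning the policy of a uniformly chosen episode.

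## 3 Learning with the generalized jackknife

Fix $K$ and an integer order $m\ge1$, and set

$$
D=\binom{d+m-1}{m},\qquad T=\big\lceil16\,mD\log(2dK)\big\rceil,\qquad\rho=T^{1/(2m)}.\tag{1}
$$

Here $T$ bounds the depth of the partitions, and $\rho$ will be the amplification per step.

### 3.1 The estimator

At the start of episode $k$, the learner forms an estimate $\hat Q_h^k$ and an error bound $W_h^k\ge0$ for each step $h$, as described below. At the state $s=s_h^k$, it draws a joint action from a distribution $\pi$ whose marginals $(p,q)$ satisfy

$$
\begin{aligned}
\mathbb E_\pi\big[\hat Q_h^k+W_h^k\big]&\ge\max_a\big(\hat Q_h^k+W_h^k\big)(s,a,q),\\
\mathbb E_\pi\big[\hat Q_h^k-W_h^k\big]&\le\min_b\big(\hat Q_h^k-W_h^k\big)(s,p,b).
\end{aligned}\tag{2}
$$

Such a $\pi$ exists, since any Nash equilibrium of the associated bimatrix game satisfies (2). In an MDP, (2) says to maximize the upper confidence bound. Write $z_h^k$ for the triple played and $R_h^k$ for the reward. Put

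$$
\hat V_h^k=\mathbb E_\pi\big[\hat Q_h^k\big],\qquad w_h^k=\mathbb E_\pi\big[W_h^k\big],\qquad\hat V_{H+1}^k=w_{H+1}^k=0.
$$

Now fix $h$. Each completed episode $i$ supplies the quantities

$$
\phi_i=\phi_h(z_h^i),\qquad W_i=W_h^i(z_h^i),\qquad Y_i=R_h^i+\hat V_{h+1}^i,\qquad G_i=w_{h+1}^i,
$$

which are never revised. Call episode $i$ *active* if $W_i>1/K$, and in that case let $x_i=\phi_i/W_i$.

Let $\mathcal U$ be the grid in $[-1,1]^d$ with mesh $1/(dK)$. For $t\le T$ and $u_1,\dots,u_t\in\mathcal U$, define the cell

$$
C(u_1,\dots,u_t)=\big\{x:\ |\langle x,u_j\rangle|<1/\rho\text{ for all }j<t,\ \ \langle x,u_t\rangle\ge1/\rho\big\}.
$$

These cells are leaves of decision trees that split off a pair of opposite half-spaces at each level. We use the whole forest of such trees. Set $\Lambda=8\log(4HK^2|\mathcal U|^T)$.

In episode $k$, each cell $C$ containing $n_C\ge1$ of the points $x_i$ from active episodes $i<k$ gives a *record*

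$$
\big(\bar\phi_C,\ \bar Y_C,\ g_C\big),\qquad g_C=\bar G_C+\sqrt{\Lambda/n_C},\tag{3}
$$

where bars denote averages over those episodes. We add $d$ prior records $(e_j,0,1)$, where the $e_j$ are the standard basis vectors. With sums taken over all records, define

$$
W_h^k(z)=\min\Big\{\sum_C|\omega_C|\,g_C:\ \sum_C\omega_C\bar\phi_C=\phi_h(z)\Big\},\qquad\hat Q_h^k(z)=\sum_C\omega_C\bar Y_C,\tag{4}
$$

where $\omega$ is a minimizer. A single cell average is biased for $Q_h^*(z)$ because $\bar\phi_C$ differs from $\phi_h(z)$. The moment equations in (4) cancel this bias exactly, as in the debiased forest of Cattaneo et al. (2023). Among their solutions, we take the one that passes on the least error.

### 3.2 Confidence intervals and error amplification

The first lemma shows that $W_h^k$ is a valid error bound, although the targets $Y_i$ are themselves estimated.

**Lemma 1 (Confidence intervals).** *Suppose Assumption 1 holds. With probability at least $1-1/K$, for all $h$, $k$ and $z$,*

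$$
\big|\hat Q_h^k(z)-Q_h^*(z)\big|\le W_h^k(z)\qquad\text{and}\qquad\operatorname{gap}_h\big(s_h^k;p_h^k,q_h^k\big)\le2w_h^k.
$$

In any one episode the coefficients in (4) may be large. The next lemma shows that, over all episodes, they inflate the errors from the following step by a factor of only $\rho$.

**Lemma 2 (Error amplification).** *For every $h$ and every realization of the data,*

$$
\sum_{k=1}^KW_h^k(z_h^k)\le\rho\bigg(\sum_{k=1}^Kw_{h+1}^k+3\sqrt{T\Lambda K}\bigg).
$$

The precise factor matters. Replacing $\rho$ by $2\rho$ would cost $2^H$, whereas the choice $m=H$ gives $\rho^H=\sqrt T$.

### 3.3 Regret

Iterating Lemma 2 over the steps gives our main upper bound.

**Theorem 1 (Regret).** *Suppose Assumption 1 holds. For every $m\ge1$,*

$$
\mathbb E[\operatorname{Reg}(K)]\lesssim H^2\,T^{1+\frac H{2m}}\sqrt{dK\log(2dHK)}.
$$

*In particular, taking $m=H$,*

$$
\mathbb E[\operatorname{Reg}(K)]\lesssim d^{1/2}H^{7/2}N^{3/2}\sqrt K\,\log^2(2dHK).
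$$

For fixed $d$, the second bound is polynomial in $H$ and has the same order in $K$ as in a linear bandit, up to logarithms. Smaller values of $m$ give a better exponent when $H\ll d$.

## 4 Minimax optimality

### 4.1 Lower bounds

Our hard instances have deterministic transitions, which are known to the learner. Only the rewards are unknown. As in earlier constructions, the number of actions is large.

**Theorem 2 (Lower bounds).** *Let $d,H\ge3$ and $0<\varepsilon\le1/40$. For every $\gamma\in(0,1)$,*

$$
n_{\mathrm G}(\varepsilon)\gtrsim\varepsilon^{-2}\min\Big\{(1-\gamma^2)^{-(d-2)/8},\ \gamma^{-2(H-2)}\Big\}.\tag{5}
$$

*For every $\gamma\in(0,1/4]$,*

$$
n_{\mathrm M}(\varepsilon)\gtrsim\varepsilon^{-2}\min\Big\{(1-\gamma^2)^{-(d-2)/4},\ (4\gamma)^{-2(H-1)}\Big\}.\tag{6}
$$

In each bound, the first term is the cost of finding a hidden action. The second is the cost of detecting a signal that decays geometrically along the episode. The new feature of (5) is that $\gamma$ may be close to one, so a long horizon allows many more hidden actions in the same dimension.

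### 4.2 Sample complexity

Combining Theorems 1 and 2 gives the following characterization.

**Theorem 3 (Minimax sample complexity).** *There is a universal constant $c>0$ such that the following hold for $d,H\ge3$ and $0<\varepsilon\le1/40$.*

*(i) For Markov games,*

$$
N^c\,\varepsilon^{-2}\ \lesssim\ n_{\mathrm G}(\varepsilon)\ \lesssim\ dH^8N^3\,\varepsilon^{-2}\log^4(N/\varepsilon).
$$

*(ii) The same bounds hold for $n_{\mathrm M}(\varepsilon)$ when $H\le d$.*

*(iii) If $\varepsilon$ is fixed, $H\to\infty$ and $H/d\to0$, then both $\log n_{\mathrm M}(\varepsilon)$ and $\log n_{\mathrm G}(\varepsilon)$ equal*

$$
(1+o(1))\log N=(1+o(1))\,H\log(d/H).
$$

Since $d,H\le N$, the two sides of (i) are polynomially related. Thus the complexity of games at fixed accuracy is $(d/H)^{\Theta(H)}$ when $H\ll d$, then $2^{\Theta(d)}$ when $H\asymp d$, and finally $(H/d)^{\Theta(d)}$ when $H\gg d$.

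Part (iii) shows that a simulator does not change the leading exponent. It also shows that the $d^{H+1}$ bound of Weisz, Amortila and Szepesvári (2021) has the right exponent when $H=d^{o(1)}$. When $H=d^a$ with $0<a<1$, the true exponent is smaller by the factor $1-a$.

## 5 Computational complexity

The forest of Section 3 is too large to enumerate. We now grow the cells from the data and keep only a few of them, at the price of replacing $\rho$ by $\rho^2$. Linear programming duality applied to (4) gives

$$
W_h^k(z)=\max\big\{\langle\phi_h(z),\Delta\rangle:\ |\langle\bar\phi_C,\Delta\rangle|\le g_C\text{ for all records }C\big\}.\tag{7}
$$

The prior records force $\Delta\in[-1,1]^d$, so $W_h^k\le\sqrt d$.

**Algorithm 1 (Learning with a pruned forest).** Use (2) and (4), and replace $\Lambda$ in (3) by $\Lambda'=8\log(2HK^3)$. For each step $h$, start with the prior records and no open cells. An open cell is a set of episodes together with a direction $\Delta$. After each episode $i$ that is active at step $h$:

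1. Add $i$ to the first open cell whose direction satisfies $\langle x_i,\Delta\rangle\ge1/\rho$.
2. If there is none, let $\Delta$ solve (7) at $z_h^i$. Open two cells, with directions $\Delta$ and $-\Delta$, and add $i$ to the first.
3. If the cell $C$ receiving $i$ now satisfies $\langle\bar\phi_C,\Delta\rangle>\rho g_C$ for its direction $\Delta$, store its record (3) permanently and discard all open cells at step $h$.

**Theorem 4 (Regret and complexity of the pruned forest).** *Suppose Assumption 1 holds. At each step, Algorithm 1 holds fewer than $d+T$ records and fewer than $2T$ open cells, and*

$$
\mathbb E[\operatorname{Reg}(K)]\lesssim H^2\,T^{1+H/m}\sqrt{K\log(2HK)}.
$$

Each decision requires one linear program of size $O(dT)$ per available joint action, and one further linear program for (2). With $m=H$, the regret is $N^{O(1)}\sqrt K$ up to logarithms, and these programs have size polynomial in $N$, $\log K$ and the number of actions.

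## 6 Conclusion

We determined the sample complexity of linearly realizable Markov games up to a constant in the exponent. We did the same for MDPs with $H\le d$, and identified the constant in both models when $1\ll H\ll d$. The upper bounds rest on a generalized jackknife whose total error amplification can be traded against the number of cells.

The case of MDPs with $H/d\to\infty$ remains open. There, (6) with $\gamma=1/8$ gives a lower bound of $2^{\Omega(d)}$, while Theorem 1 gives an upper bound of $(H/d)^{O(d)}$. Our construction for games uses both players at every step, and we do not know whether one player can achieve the same effect. The exact exponent of $N$ outside the range $1\ll H\ll d$ is also unknown.

## A Proofs and technical results

### A.1 Overview of proof strategies

For the upper bound, the dual solution of (7) is a direction along which the parameter is still uncertain. We process the episodes in reverse order, and group with each dual solution the earlier episodes whose widths it explains up to a factor $\rho$. Each group consists of two cells of the forest, so dual feasibility bounds its total width. A determinant argument shows that there are fewer than $T$ groups.

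For the lower bound, each state carries a vector $v$, and its value is $\langle v,x_j\rangle$ for a hidden index $j$. The vector contracts at every step, and the rewards reveal nothing about $j$ before the last step unless a player selects $j$ as an action.

### A.2 Preliminary lemmas

We need one counting result, which is a quantitative statement about multivariate Vandermonde matrices.

**Lemma 3 (Nearly triangular systems).** *Take $T$ and $\rho$ as in (1). Suppose $u_1,\dots,u_\tau$ and $y_1,\dots,y_\tau$ in $\mathbb R^d$ satisfy $\|u_s\|\,\|y_t\|\le dK$ for all $s$ and $t$. Suppose also that*

$$
\langle u_t,y_t\rangle\ge1\ \text{ for all }t,\qquad|\langle u_s,y_t\rangle|\le1/\rho\ \text{ for all }s<t.
$$

*Then $\tau<T$.*

**Proof (Lemma 3).** Suppose $\tau\ge T$, and write $L=dK$. Rescaling the two sequences by reciprocal factors, we may assume $\|u_s\|\le1$ and $\|y_t\|\le L$. Using multi-indices $\nu$, let

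$$
\psi(u)=\Big(\sqrt{m!/\nu!}\;u^\nu\Big)_{|\nu|=m}\in\mathbb R^D,
$$

so that $\langle\psi(u),\psi(y)\rangle=\langle u,y\rangle^m$. Put $A_t=L^{-2m}I+\sum_{s\le t}\psi(u_s)\psi(u_s)^{\mathsf T}$. Since $\rho^{2m}=T$, for $t\le T$ we have

$$
\psi(y_t)^{\mathsf T}A_{t-1}\psi(y_t)\le1+(t-1)/T\le2.
$$

As $\langle\psi(u_t),\psi(y_t)\rangle\ge1$, the Cauchy–Schwarz inequality gives $\psi(u_t)^{\mathsf T}A_{t-1}^{-1}\psi(u_t)\ge1/2$. Hence $\det A_t\ge\frac32\det A_{t-1}$.

On the other hand, $\det A_0=L^{-2mD}$, and $\det A_T\le(L^{-2m}+T/D)^D$ by the inequality of arithmetic and geometric means. With $r=T/D$, it follows that

$$
r\log(3/2)\le\log\big(1+rL^{2m}\big)\le\log(1+r)+2m\log L.
$$

By (1), $r\ge16m\log(2L)>11$. The right-hand side is therefore at most $r/4+r/8$, which is less than $r\log(3/2)$. This is a contradiction. ∎

### A.3 Proofs for Section 3

**Proof (Lemma 1).**

**Part 1: concentration within cells.** Fix $h$ and let

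$$
\xi_i=R_h^i+V_{h+1}^*(s_{h+1}^i)-Q_h^*(z_h^i).
$$

Given the history up to the choice of $z_h^i$, this variable has mean zero and lies in an interval of length 4. Fix a cell $C$, and let $I_i$ indicate that episode $i$ is active and $x_i\in C$. The indicator $I_i$ is determined by the same history. By Hoeffding's lemma,

$$
\exp\Big(\lambda\sum_{i\le k}I_i\xi_i-2\lambda^2\sum_{i\le k}I_i\Big)
$$

is a supermartingale in $k$, for every $\lambda\in\mathbb R$.

Fix $n\in[K]$ and apply Ville's inequality with $\lambda=\pm\frac14\sqrt{\Lambda/n}$. With probability at least $1-2e^{-\Lambda/8}$, we have $|\bar\xi_C|\le\sqrt{\Lambda/n}$ whenever $n_C=n$. There are at most $2|\mathcal U|^T$ cells. A union bound over $h$, $C$ and $n$ shows that $|\bar\xi_C|\le\sqrt{\Lambda/n_C}$ holds throughout, with probability at least $1-1/K$. We work on this event.

**Part 2: induction over episodes.** Suppose $|\hat Q_h^k-Q_h^*|\le W_h^k$ for some $h$ and $k$. By (2), at $s=s_h^k$,

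$$
\hat V_h^k-w_h^k\le\min_bQ_h^*(s,p,b)\le V_h^*(s)\le\max_aQ_h^*(s,a,q)\le\hat V_h^k+w_h^k.
$$

This gives the bound on the gap, and also $|\hat V_h^k-V_h^*(s_h^k)|\le w_h^k$.

Now assume that the intervals are valid at all steps of all episodes before $k$. Then $|Y_i-\langle\phi_i,\theta_h\rangle-\xi_i|\le G_i$ for $i<k$. Every cell record in episode $k$ therefore satisfies

$$
\big|\bar Y_C-\langle\bar\phi_C,\theta_h\rangle\big|\le g_C.
$$

The prior records satisfy this too, since $\|\theta_h\|\le1$. By the moment equations in (4),

$$
\big|\hat Q_h^k(z)-Q_h^*(z)\big|=\Big|\sum_C\omega_C\big(\bar Y_C-\langle\bar\phi_C,\theta_h\rangle\big)\Big|\le W_h^k(z).
$$

This completes the induction. ∎

**Proof (Lemma 2).** Fix $h$. We use the dual form (7), which holds for any collection of records containing the prior ones.

**Part 1: constructing a tree.** Let $J_0$ be the set of active episodes. For $t\ge1$, while $J_{t-1}$ is non-empty, let $k_t=\max J_{t-1}$. Let $\Delta_t$ solve (7) in episode $k_t$ at $z_h^{k_t}$, so that $\langle x_{k_t},\Delta_t\rangle=1$.

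Round each coordinate of $\Delta_t$ to the grid, upwards if the corresponding coordinate of $\phi_{k_t}$ is positive and downwards otherwise. The resulting $u_t\in\mathcal U$ satisfies

$$
\langle x_{k_t},u_t\rangle\ge1,\qquad|\langle\phi_i,u_t-\Delta_t\rangle|\le1/K\ \text{ for all }i.
$$

Set $J_t=\{i\in J_{t-1}:|\langle x_i,u_t\rangle|<1/\rho\}$, which excludes $k_t$.

For $s<t$ we have $k_t\in J_s$, so $|\langle u_s,x_{k_t}\rangle|<1/\rho$. Also $\|u_s\|\le\sqrt d$ and $\|x_{k_t}\|\le K$. By Lemma 3, the construction stops after $\tau<T$ rounds.

**Part 2: bounding the widths in a leaf.** For $t\le\tau$ and $\sigma\in\{-1,1\}$, let $S_{t\sigma}$ be the set of active $i<k_t$ with $x_i\in C(u_1,\dots,u_{t-1},\sigma u_t)$. Since $k_t=\max J_{t-1}$, the set $J_{t-1}\setminus J_t$ is the disjoint union of $S_{t,1}$, $S_{t,-1}$ and $\{k_t\}$.

If $S_{t\sigma}$ has $n\ge1$ elements, it is exactly the set averaged in one record of episode $k_t$. Feasibility of $\Delta_t$ in (7) then gives

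$$
\sum_{i\in S_{t\sigma}}\langle\phi_i,\sigma\Delta_t\rangle\le\sum_{i\in S_{t\sigma}}G_i+\sqrt{\Lambda n}.
$$

Each $i\in S_{t\sigma}$ has $W_i\le\rho\langle\phi_i,\sigma u_t\rangle\le\rho\big(\langle\phi_i,\sigma\Delta_t\rangle+1/K\big)$. Hence

$$
\sum_{i\in S_{t\sigma}}W_i\le\rho\bigg(\sum_{i\in S_{t\sigma}}G_i+\sqrt{\Lambda n}+\frac nK\bigg).
$$

**Part 3: conclusion.** The sets $S_{t\sigma}$ are disjoint, and there are fewer than $2T$ of them. By the Cauchy–Schwarz inequality, they contribute at most

$$
\rho\Big(\sum_{i=1}^KG_i+\sqrt{2T\Lambda K}+1\Big).
$$

The episodes $k_t$ contribute at most $\sqrt d\,(T\wedge K)\le\sqrt{T\Lambda K}$, since $\Lambda\ge d$. The inactive episodes contribute at most 1. The result follows because $\rho\ge1$ and $\sqrt{T\Lambda K}\ge4$. ∎

**Proof (Theorem 1).** Let $B_h=\mathbb E\sum_kw_h^k$, so that $B_{H+1}=0$. The joint action is drawn from $\pi$, so $\mathbb E[W_h^k(z_h^k)]=\mathbb E[w_h^k]$. Lemma 2 therefore gives $B_h\le\rho\big(B_{h+1}+3\sqrt{T\Lambda K}\big)$, and so $B_h\le3H\rho^H\sqrt{T\Lambda K}$.

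The regret is always at most $2HK$. By Lemma 1,

$$
\mathbb E[\operatorname{Reg}(K)]\le2\sum_{h=1}^HB_h+2H\le7H^2\rho^H\sqrt{T\Lambda K}.
$$

The first claim follows from $\rho^H=T^{H/(2m)}$ and $\Lambda\lesssim Td\log(2dHK)$. When $m=H$ we have $D\le N$, so $T\lesssim HN\log(2dK)$, which gives the second claim. ∎

### A.4 Proofs for Section 4

**Proof (Theorem 2).** Let $M$ be the integer part of the first term in the relevant minimum. If $M<8$, the claim reduces to the standard lower bound of order $\varepsilon^{-2}$ for a two-armed bandit with mean rewards $\pm\theta$. This is an MDP satisfying Assumption 1. We therefore assume $M\ge8$.

**Part 1: choosing the points.** Draw $x_1,\dots,x_M$ independently and uniformly from the unit sphere in $\mathbb R^{d-1}$. Their mean $\bar x$ has $\mathbb E\|\bar x\|^2=1/M$, so $\|\bar x\|\le1/2$ with probability at least $1/2$.

The squared inner product of two independent uniform unit vectors has the $\mathrm{Beta}(\frac12,\frac{d-2}2)$ distribution. This is stochastically smaller than $\mathrm{Beta}(1,\frac{d-2}2)$, so the squared inner product exceeds $\gamma^2$ with probability at most $(1-\gamma^2)^{(d-2)/2}$. The directions of $x_a-x_b$ and $x_{a'}-x_{b'}$ are independent and uniform when the four indices are distinct.

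Take a union bound over fewer than $M^4/2$ pairs of pairs for (5), or over fewer than $M^2/2$ pairs for (6). We obtain distinct points with $\|\bar x\|\le1/2$ and the following property.

- For (5), the cosine of the angle between $x_a-x_b$ and $x_{a'}-x_{b'}$ is at most $\gamma$ in absolute value, whenever $a,b,a',b'$ are distinct.
- For (6), $|\langle x_a,x_b\rangle|\le\gamma$ whenever $a\ne b$.

**Part 2: states and transitions.** Each state $s$ at steps $2,\dots,H+1$ carries a vector $v(s)\in\mathbb R^{d-1}$ and a set of at most two *barred* indices. At the initial state, the maximizing player picks $a\in[M]$ and the minimizing player has a single action. The next state carries $x_a$ and bars $a$. At later states, actions are indices that are not barred, and the transitions are as follows.

- For (5), both players choose indices, say $a$ and $b$. The next vector is the orthogonal projection of $v(s)$ onto the span of $x_a-x_b$, which is zero if $a=b$. The next state bars $a$ and $b$.
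- For (6), only the maximizing player chooses an index $a$. The next vector is $4\gamma\|v(s)\|x_a$, and the next state bars $a$.

The state space consists of the states reachable in this way. All vectors have norm at most one. At step $H+1$ they have norm at most $\eta$, where $\eta=\gamma^{H-2}$ for (5) and $\eta=(4\gamma)^{H-1}$ for (6). For (5), this holds because consecutive pairs of actions are disjoint.

Consider a triple $z$ with state $s$, maximizing action $a$ and successor $s'$. Put $c(z)=0$ at step 1, and $c(z)=\langle v(s)-v(s'),x_a\rangle$ at later steps. For $j\in[M]$, define

$$
F_j(z)=c(z)+\langle v(s'),x_j\rangle.
$$

Then $|c|\le2$ and $|F_j|\le3$. We claim that at steps $2,\dots,H$,

$$
\operatorname{val}F_j(s,\cdot,\cdot)=\langle v(s),x_j\rangle\quad\text{whenever }j\text{ is not barred at }s.\tag{8}
$$

For (5), the vector $v(s)-v(s')$ is orthogonal to $x_a-x_b$. Hence $F_j(z)=\langle v(s),x_j\rangle$ whenever $j\in\{a,b\}$. Row $j$ and column $j$ of the matrix game are both constant at this value, which proves (8).

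For (6), write $v(s)=\lambda x_i$, where $i$ is the barred index. Then

$$
F_j(s,a)=\lambda\langle x_i,x_a\rangle-4\gamma\lambda\big(1-\langle x_a,x_j\rangle\big).
$$

This equals $\langle v(s),x_j\rangle$ if $a=j$. Otherwise it is at most $\gamma\lambda-4\gamma\lambda(1-\gamma)\le-\gamma\lambda\le\langle v(s),x_j\rangle$. Again (8) follows.

**Part 3: rewards.** Let $\kappa=5\varepsilon\le1/8$. In instance $j$, rewards take the values $\pm1$, with means

$$
r_j(z)=\kappa\big(F_j(z)-\operatorname{val}F_j(s',\cdot,\cdot)\big)\ \text{ for }h<H,\qquad r_j(z)=\kappa F_j(z)\ \text{ for }h=H.
$$

Thus $|r_j|\le6\kappa\le3/4$, and backward induction gives $Q^*=\kappa F_j$ at every triple. Assumption 1 holds with

$$
\phi(z)=\tfrac13\big(c(z),v(s')\big),\qquad\theta=3\kappa\,(1,x_j).
$$

The features and transitions do not depend on $j$.

Let instance 0 have the same transitions and mean rewards $r_0=\kappa c$. It serves only as a reference and need not be realizable. For $h<H$, (8) shows that $r_j(z)=r_0(z)$ unless $j$ is barred at $s'$, and in that case the difference is at most $4\kappa$. For $h=H$, the difference is at most $\kappa\eta$. So, for every $z$,

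$$
\frac1M\sum_{j=1}^M\big(r_j(z)-r_0(z)\big)^2\le32\kappa^2\big(M^{-1}\vee\eta^2\big).
$$

**Part 4: information bound.** Consider a learner that samples at most $n$ transitions, and let $\mathbb P_j$ be the law of its observations and output in instance $j$. The Kullback–Leibler divergence from a sign with mean $r_0$ to a sign with mean $r_j$ is at most

$$
\frac{(r_0-r_j)^2}{1-r_j^2}\le3(r_0-r_j)^2.
$$

By the chain rule,

$$
\frac1M\sum_{j=1}^M\mathrm{KL}(\mathbb P_0\,\|\,\mathbb P_j)\le96\,n\kappa^2\big(M^{-1}\vee\eta^2\big).
$$

Suppose the right-hand side is at most $1/32$. By the inequalities of Pinsker and Jensen, the total variation distance between $\mathbb P_0$ and $\mathbb P_j$ is at most $1/8$ on average over $j$.

In instance $j$, an output $p$ has gap $\kappa\big(1-\langle\sum_ap_ax_a,x_j\rangle\big)\in[0,2\kappa]$. For every fixed $p$, the average of this gap over $j$ is at least $\kappa(1-\|\bar x\|)\ge\kappa/2$. Changing measure from $\mathbb P_0$ to $\mathbb P_j$, the average expected gap is at least

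$$
\kappa/2-2\kappa/8=\kappa/4>\varepsilon.
$$

A successful learner must therefore have $n\gtrsim\varepsilon^{-2}(M\wedge\eta^{-2})$. ∎

**Proof (Theorem 3).** Define

$$
\ell(a,b)=(a\wedge b)\log\Big(1+\frac{a\vee b}{a\wedge b}\Big).
$$

This function is increasing in each argument and homogeneous of degree one. For positive integers $a$ and $b$, the standard bounds on binomial coefficients give $\ell(a,b)\le\log\binom{a+b}a\le3\ell(a,b)$.

**Part 1: the general upper bound.** Run the algorithm for $K$ episodes from $s_1$, and output the first-step marginals of a uniformly chosen episode. This uses $HK$ transitions, and its expected gap is at most $\mathbb E[\operatorname{Reg}(K)]/K$. Take $m=H$. Since $d,H\le N$, Theorem 1 shows that some $K\lesssim dH^7N^3\varepsilon^{-2}\log^4(N/\varepsilon)$ suffices. This proves the upper bounds in (i) and (ii).

**Part 2: the lower bound for games.** Choose $\gamma$ so that the two terms in (5) have a common value $y$. This is possible because the first increases from 1 to infinity and the second decreases from infinity to 1. By the binomial theorem,

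$$
y^9=(1-\gamma^2)^{-(d-2)}\gamma^{-2(H-2)}\ge\binom{d+H-4}{d-2}.
$$

As $d-2\ge d/3$ and $H-2\ge H/3$, we obtain $\log y\ge\ell(d,H)/27\ge(\log N)/81$. This proves (i).

**Part 3: the lower bound for MDPs.** Let $H\le d$, and take $\gamma^2=\sqrt{H/d}\,/32$ in (6). Using $\log(1+u)\le\sqrt u$, the logarithm of the first term is at least

$$
\frac{\gamma^2d}{12}=\frac{\sqrt{dH}}{384}\ge\frac{\ell(d,H)}{384}.
$$

The logarithm of the second term is $\frac{H-1}2\log(4d/H)\ge\ell(d,H)/3$. This proves (ii).

**Part 4: the leading exponent.** Let $\lambda=\log(d/H)\to\infty$, so that $\log N=(1+o(1))H\lambda$ and $\log d=o(H\lambda)$.

For the lower bound, take $\gamma^2=8H\lambda/d\to0$ in (6). The first term is eventually at least $e^{H\lambda}$. The second is

$$
\Big(\frac d{128H\lambda}\Big)^{H-1}=e^{(1-o(1))H\lambda}.
$$

For the upper bound, fix $\delta\in(0,1)$, and set

$$
K=\big\lceil e^{(1+\delta)H\lambda}\big\rceil,\qquad u=\sqrt{H\wedge\lambda},\qquad m=\lceil H/u\rceil.
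$$

Then $m\ge\sqrt H$ and $m/H\to0$. We have

$$
\log D\le m\log\frac{e(d+m)}m\le m(\lambda+\log u+2)=(1+o(1))\,m\lambda.
$$

Also $\log\big(m\log(2dK)\big)\lesssim\log H+\log\lambda=o(m\lambda)$. Hence $\log T\le(1+o(1))m\lambda$, and $T^{2+H/m}\le e^{(1+o(1))H\lambda}$. By Theorem 1,

$$
\Big(\frac{\mathbb E[\operatorname{Reg}(K)]}K\Big)^2\lesssim\frac{dH^4\,T^{2+H/m}\log(2dHK)}K\to0.
$$

Thus $n_{\mathrm G}(\varepsilon)\le HK$ eventually. Since $\delta$ is arbitrary and $n_{\mathrm M}\le n_{\mathrm G}$, part (iii) follows. ∎

### A.5 Proofs for Section 5

**Proof (Theorem 4).** Fix $h$.

**Part 1: counting records and cells.** Let $(\bar\phi_t,\bar Y_t,g_t)$ be the $t$th stored record, and let $\Delta_t$ be the direction of its cell. That cell was opened after all earlier records had been stored. Hence $|\langle\bar\phi_s,\Delta_t\rangle|\le g_s$ for $s<t$, while $\langle\bar\phi_t,\Delta_t\rangle>\rho g_t$. Since $g_s\ge1/K$, Lemma 3 applies to $u_s=\bar\phi_s/g_s$ and $y_t=\Delta_t/\rho$. Fewer than $T$ records are therefore stored.

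Now consider a period during which no record is stored. Suppose the $t$th pair of cells in this period is opened by episode $i_t$, with directions $\pm\Delta'_t$. Then $\langle\Delta'_t,x_{i_t}\rangle=1$, and $|\langle\Delta'_s,x_{i_t}\rangle|<1/\rho$ for $s<t$. By Lemma 3, fewer than $T$ pairs are opened in the period. Fewer than $2T^2$ cells are opened in total.

**Part 2: validity.** Index each non-empty cell by its first episode. The cell receiving episode $i$ is determined once $z_h^i$ has been chosen. The proof of Lemma 1 therefore applies, with a union bound over at most $K$ cells per step and with $\Lambda'$ in place of $\Lambda$.

**Part 3: summing the widths.** Set aside the episodes that caused a record to be stored. They contribute at most $\sqrt d\,(T\wedge K)\le T\sqrt K$ to $\sum_iW_i$, since $T\ge d$. The inactive episodes contribute at most 1.

Let $S$ be the set of remaining episodes in a cell with direction $\Delta$, and suppose $S$ has $n\ge1$ elements. The test in line 3 of the algorithm failed when the last of them was added. Hence

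$$
\sum_{i\in S}W_i\le\rho\sum_{i\in S}\langle\phi_i,\Delta\rangle\le\rho^2\bigg(\sum_{i\in S}G_i+\sqrt{\Lambda'n}\bigg).
$$

Summing over the cells and using the Cauchy–Schwarz inequality,

$$
\sum_{k=1}^KW_h^k(z_h^k)\le\rho^2\bigg(\sum_{k=1}^Kw_{h+1}^k+3T\sqrt{\Lambda'K}\bigg).
$$

The proof of Theorem 1 now gives the result, with $\rho^{2H}=T^{H/m}$ in place of $\rho^H$. ∎

## References

Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *NeurIPS*.

Alon, N. (2009). Perturbed identity matrices have high rank: proof and applications. *Combinatorics, Probability and Computing*, 18.

Bai, Y., Jin, C. and Yu, T. (2020). Near-optimal reinforcement learning with self-play. *NeurIPS*.

Barvinok, A. (2014). Thrifty approximations of convex bodies by polytopes. *International Mathematics Research Notices*.

Cao, T. and Krishnamurthy, A. (2020). Provably adaptive reinforcement learning in metric spaces. *NeurIPS*.

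Cattaneo, M. D., Klusowski, J. M. and Underwood, W. G. (2023). Inference with Mondrian random forests. arXiv preprint.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Annals of Statistics*, 22.

Du, S. S., Kakade, S. M., Wang, R. and Yang, L. F. (2020). Is a good representation sufficient for sample efficient reinforcement learning? *ICLR*.

Evans, L. C. and Souganidis, P. E. (1984). Differential games and representation formulas for solutions of Hamilton–Jacobi–Isaacs equations. *Indiana University Mathematics Journal*, 33.

Jin, C., Allen-Zhu, Z., Bubeck, S. and Jordan, M. I. (2018). Is Q-learning provably efficient? *NeurIPS*.

Jin, C., Yang, Z., Wang, Z. and Jordan, M. I. (2020). Provably efficient reinforcement learning with linear function approximation. *COLT*.

Kane, D., Liu, S., Lovett, S., Mahajan, G., Szepesvári, C. and Weisz, G. (2023). Exponential hardness of reinforcement learning with linear function approximation. arXiv:2302.12940.

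Lattimore, T., Szepesvári, C. and Weisz, G. (2020). Learning with good feature representations in bandits and in RL with a generative model. *ICML*.

Li, G., Chen, Y., Chi, Y., Gu, Y. and Wei, Y. (2021). Sample-efficient reinforcement learning is feasible for linearly realizable MDPs with limited revisiting. arXiv:2105.08024.

Russo, D. and Van Roy, B. (2013). Eluder dimension and the sample complexity of optimistic exploration. *NeurIPS*.

Schucany, W. R. and Sommers, J. P. (1977). Improvement of kernel type density estimators. *Journal of the American Statistical Association*, 72.

Song, Z. and Sun, W. (2019). Efficient model-free reinforcement learning in metric spaces. arXiv preprint.

Wang, Y., Wang, R. and Kakade, S. M. (2021). An exponential lower bound for linearly-realizable MDPs with constant suboptimality gap. arXiv:2103.12690.

Weisz, G., Amortila, P. and Szepesvári, C. (2021). Exponential lower bounds for planning in MDPs with linearly-realizable optimal action-value functions. *ALT*.

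Weisz, G., György, A. and Szepesvári, C. (2023). Online RL in linearly $q^\pi$-realizable MDPs is as easy as in linear MDPs if you learn what to ignore. arXiv:2310.07811.

Weisz, G., Szepesvári, C. and György, A. (2022). TensorPlan and the few actions lower bound for planning in MDPs under linear realizability of optimal value functions. *ALT*.

Wen, Z. and Van Roy, B. (2013). Efficient exploration and value function generalization in deterministic systems. *NeurIPS*.

Xie, Q., Chen, Y., Wang, Z. and Yang, Z. (2020). Learning zero-sum simultaneous-move Markov games using function approximation and correlated equilibrium. *COLT*.

Zanette, A., Lazaric, A., Kochenderfer, M. and Brunskill, E. (2020). Learning near optimal policies with low inherent Bellman error. *ICML*.
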